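\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sob}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathscr{P}}

\begin{document}

\title[Quasinormal modes of Kerr--AdS black holes]
{An elementary construction of quasinormal modes for Kerr--AdS black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gannot showed that the stationary Klein--Gordon operator on a nonextremal
Kerr--AdS black hole has a meromorphic inverse, for all rotation speeds and all
parameter-elliptic boundary conditions. A short, self-contained proof is given
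here, with the same function spaces and half-planes. One radial multiplier
controls both the horizon and the ergoregion, and the index is read off from an
ordinary differential equation. Microlocal analysis and the adjoint problem are
not needed.
\end{abstract}

\maketitle

\section{Introduction}

A quasinormal mode (QNM) of a Kerr--AdS black hole is a solution of the
Klein--Gordon equation
\[
(\Box_g+m^2)(e^{-i\lambda t^\star}u)=0,\qquad m^2=\nu^2-9/4,\quad \nu>0,
\]
where $u$ is stationary, regular at the event horizon, and subject to a condition
at the conformal boundary. The number $\lambda\in\mathbb{C}$ is its quasinormal
frequency (QNF). Gannot \cite{gannot} proved that the QNFs are the poles of a
meromorphic family of operators, and are therefore discrete. The main obstacle is
the ergoregion, where the equation for $u$ is not elliptic.

This paper proves the same theorem by integration by parts. In ingoing Kerr
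coordinates the second order part of the equation is
\[
-\partial_r\Delta\partial_r-2aZ\partial_r+L,
\]
where $\Delta(r)$ is increasing, $Z$ generates rotations about the axis, and $L$
is a Laplacian on $\mathbb{S}^2$. The mixed term is the one that creates the
ergoregion. Since $Z$ is skew-adjoint, this term disappears upon pairing with
$-\psi(r)\partial_ru$ and taking real parts. What remains is
\[
\tfrac12(\psi\Delta'-\psi'\Delta)|\partial_ru|^2+\tfrac12\psi'|\nabla u|^2,
\]
which is positive definite on any given bounded range of $r$ if $\psi>0$
increases slowly enough. Section \ref{sect:energy} adapts this observation to
complex $\lambda$ and to higher derivatives. Apart from a priori estimates, the
proof only requires solving the equation at $\lambda=0$, where variables separate
up to a compact error.

\subsection{Main results}\label{subsect:main}

Normalize the cosmological constant to be $-3$. For $M>0$ and $|a|<1$ put
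\[
\Delta=(r^2+a^2)(1+r^2)-2Mr,\quad \Delta_\theta=1-a^2\cos^2\theta,\quad
\varrho^2=r^2+a^2\cos^2\theta .
\]
It is assumed that $\Delta$ has a largest root $r_+>0$, and that the surface
gravity
\[
\varkappa=\frac{\Delta'(r_+)}{2(1-a^2)(r_+^2+a^2)}
\]
is positive. Fix any $\delta\geq0$ such that $r_0=r_+-\delta$ satisfies
$\Delta'(r_0)>0$. By convexity, $\Delta'>0$ on $[r_0,\infty)$. The time slice is
$X_\delta=(r_0,\infty)\times\mathbb{S}^2$, so $X_0$ is the black hole exterior.
It is compactified by adding $\{r=r_0\}$ and the conformal boundary $Y=\{s=0\}$,
where $s=1/r$. With $t^\star$ as in Section \ref{subsect:extension}, let
\[
P(\lambda)=e^{i\lambda t^\star}\varrho^2(\Box_g+m^2)e^{-i\lambda t^\star}.
\]

The function spaces are those of \cite{gannot}. Thus
$\Sob^0=L^2(X_\delta;\sin\theta\,dr\,d\theta\,d\phi)$, and $u\in\Sob^1$ means
that $u$ and $s^{3/2-\nu}d(s^{\nu-3/2}u)$ are in $\Sob^0$, covectors being
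measured with a smooth metric on the compactification. For $j=0,1$ and an integer
$k\geq 0$, the space $\Sob^{j,k}$ consists of functions which remain in $\Sob^j$
after applying up to $k$ smooth vector fields tangent to $Y$. Finally,
\[
\X^k=\{u\in\Sob^{1,k}:P(0)u\in\Sob^{0,k}\},
\]
with the graph norm. A \emph{sector} is a closed angular sector
$\Lambda\subset\{\Im\lambda>0\}\cup\{0\}$ with vertex at $0$.

\begin{theo}\label{theo:1}
Let $\nu\geq1$. Then $P(\lambda):\X^k\to\Sob^{0,k}$ is Fredholm of index zero
whenever
\begin{equation}\label{eq:threshold}
\Im\lambda>-\varkappa(k+1/2).
\end{equation}
In each sector it is invertible for all sufficiently large $|\lambda|$.
\end{theo}

For $0<\nu<1$ the equation is supplemented by a boundary operator
\begin{equation}\label{eq:T}
\begin{gathered}
T(\lambda)=(T_1^-+\lambda T_0^-)\gamma_-+T_1^+\gamma_+,\\
\gamma_-u=s^{\nu-3/2}u|_Y,\qquad
\gamma_+u=-s^{1-2\nu}\partial_s(s^{\nu-3/2}u)|_Y.
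\end{gathered}
\end{equation}
Here $T_0^-,T_1^+\in C^\infty(Y)$, and $T_1^-$ is a differential operator of
order at most one on $Y$. No symmetry of $T(\lambda)$ is assumed. Its order $\mu$
and the Lopatinski\u{\i} condition are recalled in Section \ref{subsect:boundary}.

\begin{theo}\label{theo:2}
Let $0<\nu<1$, and let $T(\lambda)$ satisfy the Lopatinski\u{\i} condition with
respect to a sector $\Lambda$. Then
\[
\PP(\lambda)=\begin{pmatrix}P(\lambda)\\ T(\lambda)\end{pmatrix}:
\{u\in\X^k:T(0)u\in H^{k+2-\mu}(Y)\}\to\Sob^{0,k}\times H^{k+2-\mu}(Y)
\]
is Fredholm of index zero in the half-plane \eqref{eq:threshold}, and invertible
for all sufficiently large $\lambda\in\Lambda$.
\end{theo}

For $\delta=0$ these are Theorems 1 and 2 of \cite{gannot}, and for $\delta>0$
they give Theorem 3 there. By the analytic Fredholm theorem
\cite[Theorem C.8]{dz}, the inverses are meromorphic in \eqref{eq:threshold} with
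poles of finite rank. It is also shown in Section \ref{sect:fredholm} that the
kernels do not depend on $k$ subject to \eqref{eq:threshold}, so QNMs are smooth
up to $r=r_0$.

The remaining theorem of \cite{gannot} compares QNMs on $X_\delta$ and on $X_0$,
for a fixed azimuthal number and axisymmetric $T(\lambda)$. Since restriction
commutes with rotations, it is a consequence of the following statement.

\begin{theo}\label{theo:3}
Under the hypotheses of Theorem \ref{theo:1} or \ref{theo:2}, and for $\lambda$
as in \eqref{eq:threshold}, restriction is a bijection from the kernel on
$X_\delta$ onto the kernel on $X_0$.
\end{theo}

\subsection{Relation to previous works}

The proof in \cite{gannot} appears to be the only earlier one which covers all
$|a|<1$. It follows Vasy's method \cite{vasy} (see \cite{zworski,pv} for later
accounts). It combines an analysis of the null-bicharacteristic flow, radial point
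estimates, propagation of singularities, hyperbolic estimates inside the black
hole, and the elliptic theory of Bessel operators from \cite{bessel}. Both
$\PP(\lambda)$ and its adjoint have to be estimated, and the case $\delta=0$ is
deduced from the case $\delta>0$. None of these results is used below. In
exchange, the present argument relies on the exact form of the metric, whereas
microlocal methods tolerate perturbations.

Several ideas are taken from elsewhere. The use of a transversal vector field as
multiplier and commutator is the red-shift method of Dafermos--Rodnianski
\cite{dr}. Warnick \cite{warnick} applied it to QNMs, obtaining discreteness on
Kerr--AdS when $|a|<r_+^2$ or when the azimuthal number is fixed. Closest to
Section \ref{sect:energy} is the work of Gajic--Warnick \cite{gw} on Kerr, and on
Kerr--de Sitter with small cosmological constant. There, weighted estimates for
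radial derivatives are already carried across a large bounded range of $r$, with
no smallness assumption on $a$. The contribution of Section \ref{sect:energy} is
an explicit multiplier which reaches the half-plane \eqref{eq:threshold} on every
nonextremal Kerr--AdS background.

Near $Y$, the twisted derivative is due to Warnick \cite{warnick:wave}, and
coefficients are frozen as in Agranovich--Vishik \cite{av} and \cite{bessel}.
Because the index is found by deformation to a separable problem (in the sense of
Carter \cite{carter}), a single a priori estimate suffices at $Y$, and it is
proved here. The background assumed consists of Sobolev spaces on compact
manifolds, Frobenius series, and the facts in Section \ref{subsect:fa}.

\section{Preliminaries}

Throughout, terms containing $\gamma_+$ or $T$ are to be omitted when $\nu\geq1$.
Norms without a subscript are $L^2$ norms.

\subsection{Semi-Fredholm operators}\label{subsect:fa}

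Call a bounded operator $A$ between Banach spaces \emph{semi-Fredholm} if it has
closed range and finite dimensional kernel. This is the case if the norm of $u$
is bounded by a multiple of the sum of the norms of $Au$ and $Ru$, for some
compact operator $R$. The index $\dim\ker A-\operatorname{codim}\operatorname{ran}A
\in\mathbb{Z}\cup\{-\infty\}$ is constant along norm continuous paths of
semi-Fredholm operators. See \cite[Proposition 19.1.3, Theorem 19.1.5]{hormander}.

\subsection{The Bessel operator on a half-line}

On $\mathbb{R}_+$, let
\[
\partial_\nu=x^{1/2-\nu}\partial_xx^{\nu-1/2},\qquad
B=\partial_\nu^*\partial_\nu=-\partial_x^2+(\nu^2-1/4)x^{-2},
\]
and let $\D$ be the Hilbert space of all $w$ with $w,\partial_\nu w,Bw\in L^2$.
Define
\[
\gamma_-w=\lim_{x\to0}x^{\nu-1/2}w,\qquad
\gamma_+w=-\lim_{x\to0}x^{1/2-\nu}\partial_\nu w .
\]
These are continuous functionals on $\D$, since the derivatives
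$x^{\nu-1/2}\partial_\nu w$ and $-x^{1/2-\nu}Bw$ of the two expressions are
integrable near zero (the second for $\nu<1$). The functional $\gamma_-$ only
requires $w,\partial_\nu w\in L^2$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:pointwise}
|w(x)-x^{1/2-\nu}\gamma_-w|\leq Cx^{1/2}\|\partial_\nu w\|.
\end{equation}
In particular $\gamma_-w=0$ if $\nu\geq1$. Next, if a function $h$ and $xh'$ both
have limits at zero, then the second limit vanishes. Together with
$\partial_\nu x\partial_x=(x\partial_x+1)\partial_\nu$, this shows that
\begin{equation}\label{eq:dilation}
\gamma_\pm(x\partial_xw)=(1/2\pm\nu)\gamma_\pm w
\quad\text{if } w,\,x\partial_xw\in\D .
\end{equation}

\begin{lem}\label{lem:1d}
Let $z\in\mathbb{C}\setminus(-\infty,0]$. If $\nu\geq1$, then $B+z:\D\to L^2$ is
bounded below. If $\nu<1$ and $\Gamma$ is a linear combination of $\gamma_\pm$,
then $(B+z,\Gamma):\D\to L^2\times\mathbb{C}$ is bounded below provided it is
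injective. Furthermore, for $\rho\geq1$,
\begin{equation}\label{eq:1dtrace}
\|\partial_\nu w\|+\rho^\nu|\gamma_-w|+\rho^{-\nu}|\gamma_+w|
\leq C\big(\rho\|w\|+\rho^{-1}\|Bw\|\big),
\end{equation}
both on $\mathbb{R}_+$ and on any fixed interval $(0,b)$.
\end{lem}

\begin{proof}
If $\gamma_-w=0$, then $\bar w\,\partial_\nu w\to0$ along a sequence $x\to0$ by
\eqref{eq:pointwise}. Hence
$\langle(B+z)w,w\rangle=\|\partial_\nu w\|^2+z\|w\|^2$, which shows that $B+z$ is
bounded below on $\ker\gamma_-$. This subspace is $\D$ if $\nu\geq1$, and has
codimension one otherwise. An injective operator which is bounded below on a
closed subspace of finite codimension is bounded below. This applies to
$(B+z,\Gamma)$, and also to $w\mapsto((B+1)w,w)$. The latter gives
\eqref{eq:1dtrace} for $\rho=1$, and dilation gives the general case. On $(0,b)$,
multiply $w$ by a cutoff equal to one on $(0,b/2)$, and use the usual inequality
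$\|w'\|\leq C(\rho\|w\|+\rho^{-1}\|w''\|)$ on $(b/2,b)$.
\end{proof}

\section{Kerr--AdS spacetime}

\subsection{Klein--Gordon equation}

Introduce the abbreviations
\begin{gather*}
\omega=(1-a^2)\lambda,\qquad \tau=\Im\omega,\qquad Z=(1-a^2)\partial_\phi,\\
K=aZ-i\omega(r^2+a^2),\qquad \Theta=Z-i\omega a\sin^2\theta .
\end{gather*}
In Boyer--Lindquist coordinates $(t,r,\theta,\phi)$, replacing $\partial_t$ by
$-i\lambda$ in $\varrho^2(\Box_g+m^2)$ gives
\begin{equation}\label{eq:BL}
\begin{gathered}
-\partial_r\Delta\partial_r+\Delta^{-1}K^2+L_\omega+m^2\varrho^2,\\
L_\omega=-\frac1{\sin\theta}\partial_\theta\Delta_\theta\sin\theta\,\partial_\theta
-\frac{\Theta^2}{\Delta_\theta\sin^2\theta}.
\end{gathered}
\end{equation}
The operator $L=L_0$ is the Laplacian of a smooth axisymmetric metric on
$\mathbb{S}^2$, whose area element is a constant multiple of
$\sin\theta\,d\theta\,d\phi$. The difference $L_\omega-L$ is of first order, with
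smooth coefficients. Fix an orthonormal basis $\mathcal{E}$ of
$L^2(\mathbb{S}^2)$ made of joint eigenfunctions of $L$ and $Z$.

\subsection{Extension across the event horizon}\label{subsect:extension}

The ingoing Kerr coordinates are defined by
\[
d\tilde t=dt+(1-a^2)(r^2+a^2)\Delta^{-1}dr,\qquad
d\tilde\phi=d\phi+(1-a^2)a\Delta^{-1}dr .
\]
Passing to them replaces $\partial_r$ by $\partial_r+K/\Delta$, and turns
\eqref{eq:BL} into
\begin{equation}\label{eq:Q}
Q=-\partial_r\Delta\partial_r-2K\partial_r+L_\omega+V,\qquad
V=2i\omega r+m^2\varrho^2 .
\end{equation}
This operator is smooth for $r\geq r_0$. The coordinates of \cite{gannot} have
the form
\[
t^\star=\tilde t-(1-a^2)\Phi(r),\qquad \phi^\star=\tilde\phi-\Psi(r),
\]
where $\Phi,\Psi\in C^\infty([r_0,\infty))$ are such that
$(t^\star,\phi^\star)=(t,\phi)$ for large $r$. Thus, up to the rotation by
$\Psi(r)$,
\begin{equation}\label{eq:gauge}
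P(\lambda)=e^{-i\omega\Phi}Qe^{i\omega\Phi}.
\end{equation}
Another choice of $\Phi,\Psi$ conjugates $P(\lambda)$ by a multiplication and a
rotation which are trivial near $Y$. These preserve all the spaces involved, so
any convenient choice may be made. Take $\Psi$ constant near $[r_0,r_+]$, and
take $F=\Phi'$ with
\begin{equation}\label{eq:spacelike}
F>0,\qquad F\big(2(r^2+a^2)-\Delta F\big)>a^2 .
\end{equation}
This is the slicing condition of \cite{gannot}. It holds for $F=(1+r^2)^{-1}$,
since the left side then exceeds $(r^2+a^2)/(1+r^2)>a^2$. For $r>r_+$ the left
side is concave in $F$ and maximal at $F=(r^2+a^2)/\Delta$, which is the value
required for large $r$. A convex combination of these two functions will do.

\subsection{The conformal boundary}\label{subsect:collar}

Near $Y$, where $P(\lambda)$ is given by \eqref{eq:BL}, set
\[
x=\int_r^\infty\Delta^{-1/2}\,dr,\qquad U=\Delta^{1/4}u .
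\]
Both $x/s$ and $s\Delta^{1/4}$ are analytic at $s=0$ and equal to
$1+\mathcal{O}(s^2)$. Consequently $\gamma_\pm u=\gamma_\pm U$, and near $Y$ the
$\Sob^1$ norm of $u$ is equivalent to $\|U\|+\|\partial_\nu U\|+\|L^{1/2}U\|$,
computed with $dx$ in place of $dr$. By \eqref{eq:pointwise}, the $L^2$ norm of
$U$ over $\{x<b\}$ is $o(1)\|u\|_{\Sob^1}$ as $b\to0$, uniformly in $u$.
Rellich's theorem on $\{x>b\}$ therefore shows that
\begin{equation}\label{eq:compact}
\Sob^{1,k}\hookrightarrow\Sob^{0,k}\ \text{is compact.}
\end{equation}

Conjugation by $\Delta^{1/4}$ turns $-\partial_r\Delta\partial_r$ into
$-\partial_x^2+\Delta^{-1/4}\partial_x^2(\Delta^{1/4})$. Modulo analytic
functions, this potential is $2x^{-2}$ and $m^2r^2$ is $m^2x^{-2}$. Hence
\[
\Delta^{1/4}P(\lambda)\Delta^{-1/4}=B+A(\lambda),
\]
where $A(\lambda)$ is a differential operator on $Y$, of order two jointly in
$(\partial_y,\lambda)$, whose coefficients are analytic in $x$ up to $x=0$. Its
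joint principal symbol at $x=0$ is
\[
z(y,\eta,\lambda)=|\eta|^2-(1-a^2)\Delta_\theta^{-1}(2a\omega\eta_\phi+\omega^2),
\]
where $|\eta|^2$ is the symbol of $L$. If $\tau>0$ and $c\geq0$, then
$(z+c)/\omega$ has negative imaginary part. Thus for any sector $\Lambda$,
\begin{equation}\label{eq:z}
z(y,\eta,\lambda)\notin(-\infty,0]\quad\text{if }\lambda\in\Lambda,\
(\eta,\lambda)\neq0 .
\end{equation}

\section{Energy estimates}\label{sect:energy}

Fix any $R>r_+$. All functions in this section vanish for $r\geq R$, so ordinary
Sobolev norms may be used. A prime denotes $\partial_r$, and
\[
|\nabla_\omega w|^2=\Delta_\theta|\partial_\theta w|^2
+\frac{|\Theta w|^2}{\Delta_\theta\sin^2\theta}.
\]

\begin{lem}\label{lem:identity}
Let $w$ be a finite sum of terms $w_e(r)e$, with $e\in\mathcal{E}$ and
$w_e,\,\Delta w_e'\in H^1$. Let $\psi(r)>0$ be of class $C^1$, and put
$\beta=\psi'/2\psi$. Then
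\begin{equation}\label{eq:identity}
\begin{aligned}
-\Re\int\psi\,\bar w'\,(Q-V)w
={}&\int\psi\,\big(\tfrac12\Delta'+2\tau(r^2+a^2)-\beta\Delta\big)|w'|^2\\
&+\int\psi\,\Big(\beta|\nabla_\omega w|^2
+\frac{2a\tau}{\Delta_\theta}\Re(\bar w'\,\Theta w)\Big)\\
&+\frac12\int_{r=r_0}\psi\,\big(|\Delta||w'|^2+|\nabla_\omega w|^2\big).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
On each sphere, $K+K^*=2\tau(r^2+a^2)$ and $\Theta^*=-\Theta+2a\tau\sin^2\theta$.
After integration over $\mathbb{S}^2$, the three terms of $Q-V$ therefore give
\begin{align*}
\Re\big(\bar w'(\Delta w')'\big)&=\tfrac12\Delta'|w'|^2+\tfrac12(\Delta|w'|^2)',\\
2\Re(\bar w'Kw')&=2\tau(r^2+a^2)|w'|^2,\\
-\Re(\bar w'L_\omega w)&=-\tfrac12(|\nabla_\omega w|^2)'
+2a\tau\Delta_\theta^{-1}\Re(\bar w'\,\Theta w).
\end{align*}
Multiply by $\psi$ and integrate by parts in $r$, recalling that
$\Delta(r_0)\leq0$. The term $\Delta|w'|^2$ contributes nothing at $r_+$. Indeed,
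its derivative is integrable on either side, so it has one-sided limits there,
and these vanish because $w'\in L^2$.
\end{proof}

\begin{prop}\label{prop:interior}
Let $u\in\X^k$ vanish for $r\geq R$. If $\lambda$ satisfies \eqref{eq:threshold},
then
\begin{equation}\label{eq:interior}
\|u\|_{H^{k+1}}\leq C_\lambda\big(\|P(\lambda)u\|_{H^k}+\|u\|_{H^k}\big).
\end{equation}
For all sufficiently large $\lambda$ in a given sector,
\begin{equation}\label{eq:interiorlarge}
|\lambda|^2\|u\|\leq C\|P(\lambda)u\|.
\end{equation}
\end{prop}

\begin{proof}
Let $w=e^{i\omega\Phi}u$ as in \eqref{eq:gauge}, so that $w\in H^{k+1}$ and
$Qw\in H^k$. The spectral projections $\Pi_j=1_{[0,j]}(L)$ commute with the
second order part of $Q$. Hence $\Pi_jw\to w$ in $H^{k+1}$ and $Q\Pi_jw\to Qw$ in
$H^k$, and it may be assumed that $w=\Pi_jw$. The equation then gives
$\Delta w'\in H^{k+1}$, so Lemma \ref{lem:identity} applies to
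$v=\partial_r^kw$. The coefficients of the angular derivatives in \eqref{eq:Q} do
not depend on $r$, and therefore
\[
\|(Q-V)v-k\Delta'v'\|\leq CI,\qquad I=\|Qw\|_{H^k}+\|w\|_{H^k}.
\]
Pairing $(Q-V)v-k\Delta'v'$ with $-\psi v'$ produces the right side of
\eqref{eq:identity} for $v$, with $\frac12\Delta'$ improved to
$(k+\frac12)\Delta'$. The first two steps show that $\|v\|_{H^1}\leq CI$.

(1) Suppose that $\tau>0$. Take $\psi=e^{2\tau\Phi}$, so $\beta=\tau F$. Since
$\sin^2\theta\leq\Delta_\theta$, the integrand over $X_\delta$ is at least
\[
\tau\psi\Big(\big(2(r^2+a^2)-\Delta F\big)|v'|^2+F|\nabla_\omega v|^2
-2|a||v'||\nabla_\omega v|\Big).
\]
By \eqref{eq:spacelike} this is at least
$c\tau\psi(|v'|^2+|\nabla_\omega v|^2)$, with $c>0$ independent of $\lambda$. The
boundary term is nonnegative, so $\|v\|_{H^1}\leq CI$.

(2) Suppose that $\tau\leq0$. Pair instead with
$\psi(-v'+|\tau|\Delta_\theta^{-1}v)$. Modulo $\mathcal{O}(\|v\|\|v\|_{H^1})$,
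the additional term contributes
\[
\int\frac{\psi|\tau|}{\Delta_\theta}
\Big(\Delta|v'|^2+|\nabla_\omega v|^2+2a\Re(\bar v'\,\Theta v)\Big)
+\int_{r=r_0}\frac{\psi|\tau|}{\Delta_\theta}\,\Delta\Re(v'\bar v).
\]
The last integral is absorbed by the boundary term in \eqref{eq:identity}, up to
a multiple of $\int_{r=r_0}|v|^2\leq2\|v\|\|v'\|$. The terms containing
$\bar v'\Theta v$ cancel, leaving
\begin{gather*}
\int\psi\,\big(c_1|v'|^2+c_2|\nabla_\omega v|^2\big)\leq CI\|v\|_{H^1},\\
c_1=(k+\tfrac12)\Delta'-2|\tau|(r^2+a^2)+(|\tau|/\Delta_\theta-\beta)\Delta,
\qquad c_2=\beta+|\tau|/\Delta_\theta .
\end{gather*}
Choose $\beta=\varepsilon-|\tau|$. Then $c_2\geq\varepsilon$. For $r\geq r_+$ one
has $c_1\geq G-\varepsilon\Delta$, where
$G=(k+\frac12)\Delta'+2|\tau|(\Delta-r^2-a^2)$. Now
\[
G/r=(k+\tfrac12)(4r^2+2+2a^2-2M/r)+2|\tau|(r^3+a^2r-2M)
\]
is increasing, while by \eqref{eq:threshold}
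\[
G(r_+)=2(1-a^2)(r_+^2+a^2)\big(\varkappa(k+\tfrac12)+\Im\lambda\big)>0 .
\]
Thus $c_1>0$ on $[r_+,R]$ for small $\varepsilon>0$, and by continuity slightly
to the left of $r_+$. If $\delta>0$, add a large multiple of $\max(r_+-r,0)$ to
$\beta$. Since $\Delta<0$ on $[r_0,r_+)$, this makes $c_1$ positive there as well,
and it only increases $c_2$. Again $\|v\|_{H^1}\leq CI$.

(3) Let $n_j=\|\partial_r^j(1+L)^{(k+1-j)/2}w\|$. It has been shown that
$n_k+n_{k+1}\leq CI$. Up to first order terms, $(1+L)w$ equals
$Qw+\Delta w''+2aZw'$. Applying $\partial_r^j(1+L)^{(k-1-j)/2}$ gives
$n_j\leq C(n_{j+1}+n_{j+2}+I)$ for $0\leq j<k$. Descending induction on $j$
proves \eqref{eq:interior}.

(4) For \eqref{eq:interiorlarge}, return to the first step with $k=0$, and write
$\|w\|_\psi=\|\psi^{1/2}w\|$. Integrating $(\psi|w|^2)'$ gives the Hardy
inequality
\begin{equation}\label{eq:hardy}
(\inf\beta)\,\|w\|_\psi\leq\|w'\|_\psi .
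\end{equation}
Since $\inf\beta$ is a positive multiple of $\tau$,
\[
\tau^2\|w\|_\psi\leq C\tau\|w'\|_\psi\leq C\|(Q-V)w\|_\psi,
\]
with constants independent of $\lambda$. In a sector $\tau$ is comparable to
$|\lambda|$, so $V=\mathcal{O}(1+|\lambda|)$ can be absorbed. Finally
$\|w\|_\psi=\|u\|$ and $\|Qw\|_\psi=\|P(\lambda)u\|$.
\end{proof}

\section{The anti-de Sitter end}\label{sect:end}

\subsection{Boundary operators}\label{subsect:boundary}

Let $0<\nu<1$. The order of \eqref{eq:T} is the least
$\mu\in\{1-\nu,2-\nu,1+\nu\}$ for which the coefficient of $\gamma_\pm$ has order
at most $\mu-1\mp\nu$. Here $\lambda$ counts as a derivative, and an operator of
negative order is zero. The principal part $T^\circ(y,\eta,\lambda)$ is obtained
by replacing each coefficient that attains this bound with its principal symbol,
and discarding any other. The \emph{Lopatinski\u{\i} condition} with respect to
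$\Lambda$ requires that
\[
T^\circ(y,\eta,\lambda)w\neq0\qquad(\lambda\in\Lambda,\ (\eta,\lambda)\neq0),
\]
where $w=x^{1/2}K_\nu(\sqrt z\,x)$ spans the solutions of
$(B+z(y,\eta,\lambda))w=0$ that are bounded at infinity. In particular
$(B+z,T^\circ)$ is then injective on $\D$. The condition also makes sense for
$\Lambda=\{0\}$.

\begin{lem}\label{lem:normal}
Suppose that the Lopatinski\u{\i} condition holds with respect to a sector
$\Lambda$. After division by a nowhere vanishing function, either
\begin{equation}\label{eq:normal}
T=\gamma_-,\ \ \mu=1-\nu,\qquad\text{or}\qquad
T=\gamma_++S(\lambda)\gamma_-,\ \ \mu=1+\nu,
\end{equation}
where $S(\lambda)$ has order at most $2\nu$. In the second case
$\gamma_++tS(0)\gamma_-$ satisfies the Lopatinski\u{\i} condition with respect to
$\{0\}$ for every $t\in[0,1]$.
\end{lem}

\begin{proof}
If $\mu=1-\nu$, then $T$ is a function times $\gamma_-$, and the function cannot
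vanish. Otherwise, at a given $y$,
\[
T^\circ=(p(\eta)+\lambda t_0)\gamma_-+t_+\gamma_+
\]
with $p$ linear. Fix $\lambda_0\in\Lambda\setminus0$. The real linear map
$(\eta,\sigma)\mapsto p(\eta)+\sigma\lambda_0t_0$ from $\mathbb{R}^3$ to
$\mathbb{C}$ annihilates a nonzero vector with $\sigma\geq0$. Hence $t_+\neq0$,
which gives the second alternative.

If $\nu\neq1/2$, the principal part of $\gamma_++tS(0)\gamma_-$ does not depend
on $t$. If $\nu=1/2$, the bounded solution is $e^{-\sqrt z\,x}$, so
$\sqrt z+p(\eta)+\lambda t_0$ has no zeros on the hemisphere
$\{|\eta|^2+\sigma^2=1,\ \sigma\geq0\}$, where $\lambda=\sigma\lambda_0$. On the
circle $|\eta|=1$, the function $1+p(\eta)$ thus has no zeros and winding number
zero. The image of this circle under $p$ is a possibly degenerate ellipse
centered at the origin, so $-1$ lies outside its convex hull. Therefore
$|\eta|+tp(\eta)\neq0$ for $\eta\neq0$ and $0\leq t\leq1$.
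\end{proof}

From now on $T$ has the form \eqref{eq:normal}. Note that it depends on $\lambda$
only if $\nu\geq1/2$.

\subsection{Elliptic estimates}

Let $J=(1+|\lambda|^2+L)^{1/2}$, and define
\begin{gather*}
|g|_\sigma=\|J^\sigma g\|_{L^2(Y)},\qquad
\|U\|_{\sigma,b}=\|J^\sigma U\|_{L^2((0,b)\times Y)},\\
E_b(U)=\|U\|_{1,b}+\|\partial_\nu U\|_{0,b}+\|BU\|_{-1,b}.
\end{gather*}
If $u\in\X^0$, then $E_b(U)$ is finite by the equation. Expand $U$ in the basis
$\mathcal{E}$ and apply \eqref{eq:1dtrace}, with $\rho$ the corresponding
eigenvalue of $J$. This shows that the traces exist, and that
\begin{equation}\label{eq:trace}
|\gamma_-U|_\nu+|\gamma_+U|_{-\nu}\leq CE_b(U).
\end{equation}
If \eqref{eq:1dtrace} is first divided by $\rho$, then
$\|A(\lambda)U\|_{-2,b}\leq C\|U\|_{0,b}$ gives
\begin{equation}\label{eq:lower}
\|\partial_\nu U\|_{-1,b}+|\gamma_-U|_{\nu-1}
\leq C\big(\|(B+A(\lambda))U\|_{-1,b}+\|U\|_{0,b}\big).
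\end{equation}
Both estimates are uniform in $\lambda$.

\begin{prop}\label{prop:end}
Let $\Lambda$ be a sector or $\{0\}$. If $\nu<1$, assume the Lopatinski\u{\i}
condition with respect to $\Lambda$. For sufficiently small $b'>b>0$,
\begin{equation}\label{eq:end}
E_b(U)\leq C\big(\|(B+A(\lambda))U\|_{-1,b'}+|T(\lambda)U|_{1-\mu}
+\|U\|_{0,b'}\big)
\end{equation}
for all $\lambda\in\Lambda$ and all $U$ with $E_{b'}(U)<\infty$.
\end{prop}

\begin{proof}
Fix $y_0\in Y$, and evaluate $z$ and $T^\circ$ at $(y_0,\eta,\lambda)$. With
$\rho=|\eta|+|\lambda|$,
\[
\rho\|w\|+\|\partial_\nu w\|+\rho^{-1}\|Bw\|
\leq C\big(\rho^{-1}\|(B+z)w\|+\rho^{1-\mu}|T^\circ w|\big),\qquad w\in\D .
\]
Indeed, on the compact set $\rho=1$ this follows from \eqref{eq:z} and Lemma
\ref{lem:1d}, and it extends to $\rho\geq1$ by dilation. For $\rho\leq1$ use
instead $\|w\|_\D\leq C(\|(B+z)w\|+\|w\|)$, which follows from
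\eqref{eq:1dtrace}. If $U$ is supported near $(0,y_0)$, its norms may be computed
with the Fourier transform in local coordinates on $Y$. Plancherel's theorem then
gives \eqref{eq:end} for such $U$, with $A,T$ replaced by their principal parts
$A^\circ,T^\circ$ frozen at $(0,y_0)$.

To unfreeze the coefficients, recall that for a smooth function $h$,
\[
|hg|_\sigma\leq C\sup|h|\,|g|_\sigma+C_h|g|_{\sigma-1},
\]
uniformly in $\lambda$. Terms of $S$ of order $d<2\nu$ are handled by
$|g|_{d-\nu}\leq\varepsilon|g|_\nu+C_\varepsilon|g|_{\nu-1}$. In view of
\eqref{eq:trace}, if $U$ is supported in a sufficiently small neighborhood of
$(0,y_0)$, then
\[
\|(A-A^\circ)U\|_{-1,\infty}+|(T-T^\circ)U|_{1-\mu}
\leq\varepsilon E_\infty(U)+C\big(\|U\|_{0,\infty}+|\gamma_-U|_{\nu-1}\big).
\]
The first term is absorbed and the last is bounded by \eqref{eq:lower}. So
\eqref{eq:end} holds for such $U$, with $b=b'=\infty$.

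Cover $\{0\}\times Y$ by finitely many of these neighborhoods, and apply the
result to $\chi(x)\chi_j(y)U$. Here $\sum\chi_j=1$, and $\chi$ equals one on
$[0,b]$ and is supported in $[0,b')$. The commutators $[B,\chi]$, $[A,\chi_j]$
and $[S,\chi_j]$ produce errors bounded by a multiple of
$\|\partial_\nu U\|_{-1,b'}+\|U\|_{0,b'}+|\gamma_-U|_{\nu-1}$, and
\eqref{eq:lower} applies once more.
\end{proof}

Let $\Y^k=\Sob^{0,k}\times H^{k+1-\mu}(Y)$. The boundary data here have one
derivative less than in Theorem \ref{theo:2}, which allows the domain to be
$\X^k$ for every $T$. When $\nu\geq1$, read $\Y^k=\Sob^{0,k}$ and $\PP=P$.

\begin{cor}\label{cor:end}
Fix $\lambda\in\mathbb{C}$. Then $\PP(\lambda):\X^k\to\Y^k$ and
$\gamma_-:\X^k\to H^{k+\nu}(Y)$ are bounded. If $\nu\geq1$, or if the
Lopatinski\u{\i} condition holds with respect to $\{0\}$, then for small $b$,
\[
\|u\|_{\Sob^{1,k}(\{x<b\})}
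\leq C\big(\|\PP(\lambda)u\|_{\Y^k}+\|u\|_{\Sob^{0,k}}\big),\qquad u\in\X^k .
\]
\end{cor}

\begin{proof}
Use \eqref{eq:end} with $\Lambda=\{0\}$. Replacing $A(0),T(0)$ by
$A=A(\lambda)$, $T=T(\lambda)$ costs a multiple of
$\|U\|_{0,b'}+|\gamma_-U|_{\nu-1}$, because $-\nu\leq\nu-1$ if $T$ depends on
$\lambda$. By \eqref{eq:lower}, the estimate persists.

Near $Y$, the vector fields tangent to $Y$ are generated by $x\partial_x$ and the
three rotation fields of $\mathbb{S}^2$. Let $W$ be a product of at most $k$ of
these, and let $W'$ range over shorter products. Since
$Bx\partial_x=(x\partial_x+2)B$,
\[
(B+A)WU=W(B+A)U+\sum(c_{W'}B+A_{W'})W'U,
\]
with constants $c_{W'}$ and second order operators $A_{W'}$ on $Y$, smooth in
$x$. The sum is bounded in $\|\cdot\|_{-1,b'}$ by $C\sum E_{b'}(W'U)$. By
induction, $E_{b'}(WU)\leq C\|u\|_{\X^k}$. The mapping properties now follow from
\eqref{eq:trace}, since $P(\lambda)-P(0)$ is a first order operator tangent to
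$Y$. Furthermore,
\[
|TWU|_{1-\mu}\leq C|TU|_{k+1-\mu}+C\sum E_{b'}(W'U).
\]
If $W$ contains a factor $x\partial_x$, this is a consequence of
\eqref{eq:dilation} and \eqref{eq:trace}. Otherwise it follows by commuting $W$
with $S$ and using \eqref{eq:trace}. Now apply \eqref{eq:end} to $WU$ and induct
on the length of $W$, decreasing $b$ at each step.
\end{proof}

\section{Fredholm property and meromorphy}\label{sect:fredholm}

Choose a cutoff $\chi(r)$ which vanishes near $Y$ and equals one outside
$\{x<b/2\}$, with $b$ small. The $H^k$ norm of $[P(\lambda),\chi]u$ is controlled
by Corollary \ref{cor:end}. Applying \eqref{eq:interior} to $\chi u$ thus yields
\begin{equation}\label{eq:global}
\|u\|_{\X^k}\leq C\big(\|\PP(\lambda)u\|_{\Y^k}+\|u\|_{\Sob^{0,k}}\big)
\end{equation}
for each $\lambda$ in \eqref{eq:threshold}. By \eqref{eq:compact},
$\PP(\lambda):\X^k\to\Y^k$ is semi-Fredholm.

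\begin{lem}\label{lem:index}
In the half-plane \eqref{eq:threshold}, the index of $\PP(\lambda):\X^k\to\Y^k$
is constant and nonnegative.
\end{lem}

\begin{proof}
First move $\lambda$ to $0$. Then deform $P(0)$ linearly to
$P^\flat=P(0)-m^2a^2\cos^2\theta$, and deform $T(0)$ to
$T^\flat\in\{\gamma_-,\gamma_+\}$ as in Lemma \ref{lem:normal}. The estimate
\eqref{eq:global} holds at each stage, so the index does not change. Let $d$ be
the dimension of the kernel of $(P^\flat,T^\flat)$.

Take $e\in\mathcal{E}$, with $Le=\ell e$ and $Ze=ine$, $n\in\mathbb{R}$. On
functions $u(r)e$, the operator $P^\flat$ acts as an ordinary differential
operator. Its only singular point in $[r_0,\infty)$ is $r_+$, near which it
equals
\[
-\partial_r\Delta\partial_r-2ian\,\partial_r+\ell+m^2r^2 .
\]
Let $f\in C_c^\infty([r_0,\infty))$ be a polynomial near $r_+$, and seek
$u=\sum c_j(r-r_+)^j$ with $P^\flat(ue)=fe$. In the resulting recursion,
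$c_{j+1}$ has the nonzero coefficient
\[
-(j+1)\big((j+1)\Delta'(r_+)+2ian\big),
\]
while $c_j,c_{j-1},c_{j-2}$ have coefficients $\mathcal{O}(1+j^2)$. The series
therefore converges near $r_+$ for any $c_0$. This gives a family of solutions
$u=u_f+c_0u_0$, smooth on $[r_0,\infty)$, with $u_f$ linear in $f$ and
$u_0\neq0$.

Near $Y$ the equation reads $(B+q(x))U=0$, with $q$ analytic. It has a Frobenius
solution with exponent $1/2+\nu$. If $\nu<1$, it also has one with exponent
$1/2-\nu$; no logarithm occurs at $\nu=1/2$, as there is no $x^{-1}$ term. These
solutions belong to $\Sob^{1,k}$ near $Y$. For $\nu\geq1$, require $U$ to be a
multiple of the first. For $\nu<1$, require $T^\flat(ue)=ge$ with a prescribed
$g\in\mathbb{C}$. In both cases this is one linear equation for $c_0$. Either it
is solvable for all data $(f,g)$, or else $u_0e$ lies in the kernel and it is
solvable for data in a subspace of codimension at most one.

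The second alternative occurs for at most $d$ elements of $\mathcal{E}$. The data
$(fe,ge)$ span a dense subspace of $\Y^k$, and the range of $(P^\flat,T^\flat)$
is closed. Hence the range has codimension at most $d$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo:1}, \ref{theo:2}]
Suppose that $u\in\X^k$ and $\PP(\lambda)u=0$, where $\lambda$ is large and lies
in the sector $\Lambda$. By \eqref{eq:end},
\[
|\lambda|\,\|U\|_{0,b}\leq E_b(U)\leq C\|u\|.
\]
By \eqref{eq:BL}, the commutator $[P(\lambda),\chi]$ does not depend on
$\lambda$, so \eqref{eq:interiorlarge} gives
\[
|\lambda|^2\|\chi u\|\leq C\|[P(\lambda),\chi]u\|\leq CE_b(U)\leq C\|u\|.
\]
Thus $|\lambda|\|u\|\leq C\|u\|$, and $u=0$ for large $\lambda$. An injective
operator of nonnegative index is invertible. By Lemma \ref{lem:index},
$\PP(\lambda):\X^k\to\Y^k$ is invertible for these $\lambda$, and has index zero
throughout \eqref{eq:threshold}. This proves Theorem \ref{theo:1}.

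Now let $\nu<1$. If $T$ depends on $\lambda$, then $\nu\geq1/2$ and $\mu=1+\nu$,
so $T(\lambda)-T(0)$ maps $\X^k$ into $H^{k+\nu}(Y)\subset H^{k+2-\mu}(Y)$. In
all cases, then, the domain in Theorem \ref{theo:2} is the preimage under
$\PP(\lambda)$ of $\Sob^{0,k}\times H^{k+2-\mu}(Y)$, which is densely and
continuously embedded in $\Y^k$. Restriction to this preimage preserves the
kernel and the closedness of the range. It also preserves the codimension of the
range, because a dense subspace projects onto the finite dimensional cokernel.
This proves Theorem \ref{theo:2}.
\end{proof}

The regularity of QNMs claimed in Section \ref{subsect:main} follows by counting
dimensions. Let $k'>k$, with $\lambda$ as in \eqref{eq:threshold}. Since
$\Y^{k'}$ is dense in $\Y^k$, the cokernel at level $k'$ maps onto the cokernel
at level $k$. Both indices vanish, so the kernel in $\X^{k'}$ has at least the
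dimension of the kernel in $\X^k$, which contains it. The two kernels are
therefore equal.

\section{Proof of Theorem \ref{theo:3}}

As in \cite{gannot} and \cite[Lemma 2.2]{hv}, the point is to solve the equation
behind the horizon with vanishing data on it. For related results without
symmetry assumptions, see Petersen \cite{petersen}. Let $\delta>0$, and let
$\X^k_-$, $\Sob_-^{0,k}$ be the subspaces of functions on $X_\delta$ which vanish
for $r>r_+$. It suffices to show that
\begin{equation}\label{eq:inside}
P(\lambda):\X^k_-\to\Sob_-^{0,k}
\end{equation}
is bijective. Its injectivity is the injectivity of the restriction map. Moreover
a QNM on $X_0$, being smooth up to $r_+$, can be extended smoothly to $X_\delta$
and then corrected by an element of $\X^k_-$.

By \eqref{eq:interior}, the operator \eqref{eq:inside} is semi-Fredholm, with the
same index as $P^\flat$ between these spaces. For $f\in C_c^\infty([r_0,r_+))$
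and $e\in\mathcal{E}$, the ordinary differential equation $P^\flat(ue)=fe$ has a
solution vanishing near $[r_+,\infty)$. Such data span a dense subspace, so
$P^\flat$ is surjective and the index is nonnegative.

It remains to prove injectivity. An element of the kernel is a QNM on $X_\delta$,
hence is smooth and vanishes to infinite order at $r_+$. The computation in Lemma
\ref{lem:identity} therefore applies to the corresponding solution of $Qw=0$,
with the weight $\psi=(r_+-r)^{-2N}$ on $[r_0,r_+)$. Here $\beta\geq N/\delta$
and $-\beta\Delta\geq N\Delta'(r_0)$. Thus \eqref{eq:identity} and
\eqref{eq:hardy} give
\[
(cN-C)\big(\|w'\|_\psi^2+\|\nabla_\omega w\|_\psi^2\big)\leq0,
\]
with $c,C>0$ independent of $N\geq1$. Taking $N$ large shows that $w=0$. \qed

\end{document}
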